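# Duplicating a row: a short proof of Cahn's self-intersection formula for virtual strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cahn proved that her refinement $\mu$ of Turaev's cobracket computes the minimal self-intersection number of a virtual string with primitive based matrix, with an error of at most one when the matrix has a self-complementary element. We give a short, self-contained proof. To each term of $\mu$ we assign an integer: add one row to the based matrix, reduce, and record the change in size. The sign of this integer prevents cancellation. The same integer gives Cahn's lower bound for arbitrary strings.

## 1. Introduction

### Strings and the operation $\mu$

A *virtual string* $\alpha$ is an oriented circle with finitely many *arrows* $(a,b)$. These are ordered pairs of points of the circle, all endpoints being distinct. We write $ab$ for the oriented arc from $a$ to $b$. *Homotopy* is generated by the flat Reidemeister moves [T]. In each move, the arcs mentioned are disjoint and contain no other endpoints.

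1. Add or remove an arrow joining the two ends of an arc.
2. Add or remove a *type 2 pair* $(a,b),(b',a')$, where $a,a'$ are the ends of one arc and $b,b'$ are the ends of another, each in either order.
3. Given arcs $aa^+,bb^+,cc^+$, exchange $(a^+,b),(b^+,c),(c^+,a)$ with $(a,b^+),(b,c^+),(c,a^+)$, or exchange $(a,b),(a^+,c),(b^+,c^+)$ with $(a^+,b^+),(a,c^+),(b,c)$.

Let $m(\alpha)$ be the least number of arrows in a string homotopic to $\alpha$.

A *signed singular string* $\alpha_e^\varepsilon$ is a string with a chosen arrow $e$ and a sign $\varepsilon$. Its homotopy is generated by the moves above that neither add nor remove $e$ (move 3 carries $e$ along), and by the *switch* $\alpha_e^\varepsilon\leftrightarrow\alpha_{f}^{-\varepsilon}$ for a type 2 pair $e,f$. A class is *semi-trivial* if, in some representative, the chosen arrow could be removed by move 1.

Set the semi-trivial classes equal to zero. In the free abelian group on the remaining classes, Cahn [C1] defines
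$$\mu(\alpha)=\sum_{e}\big([\alpha_e^+]-[\alpha_e^-]\big).$$
This is a homotopy invariant: move 1 adds semi-trivial terms, move 2 adds terms that cancel by a switch, and move 3 preserves each term. Write $t(\cdot)$ for the sum of the absolute values of the coefficients. Then $t(\mu(\alpha))\le 2m(\alpha)$.

### Based matrices

A *based matrix* [T] is a skew-symmetric integer matrix $T$ indexed by a finite set $\{s\}\sqcup E$. Put $|T|=|E|$, and write $\bar g$ for the row indexed by $g$. A subset of $E$ is *deletable* if it is

- a singleton $\{g\}$ with $\bar g=0$ or $\bar g=\bar s$, or
- a pair $\{g,h\}$, $g\ne h$, with $\bar g+\bar h=\bar s$.

A *deletion* removes the rows and columns of a deletable set $D$, leaving $T-D$. The matrix is *primitive* if it has no deletable set. An element $g\in E$ is *self-complementary* if $2\bar g=\bar s$. A primitive matrix has at most one such element, since two would form a deletable pair.

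Every string $\alpha$ is the Gauss diagram of a closed curve on an oriented surface. To construct one, draw each arrow $(a,b)$ as a crossing in its own oriented disc, with the tangents at $a$ and $b$ forming a positive basis. Then join the strands by bands that respect the orientations, in the order given by the circle. Every curve realizing $\alpha$ has this surface as a regular neighbourhood.

Let $[s]$ be the homology class of the curve. For $e=(a,b)$, let $[e]$ be the class of the loop traced by $ab$. The based matrix $T(\alpha)$ is the matrix of intersection numbers of these classes, with $E$ the set of arrows.

### The theorem

**Theorem 1** (Cahn [C1, Theorem 1.1]). *Suppose $T(\alpha)$ is primitive. If it has no self-complementary element, then $m(\alpha)=t(\mu(\alpha))/2$. If it has one, then $m(\alpha)=t(\mu(\alpha))/2$ or $m(\alpha)=t(\mu(\alpha))/2+1$.*

### Previous work

Cahn's proof builds on Turaev's based matrices and on Henrich's singular based matrices [H]. She develops a signed version of Henrich's theory, in which primitive representatives need not be unique, and classifies the ways in which two of them can differ. This takes three composite moves and a nine-case rewriting argument, part of which is referred to [H].

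Chernov, Freund and Sadykov [CFS, Theorem 1.2] later proved an exact formula for all strings, for a variant $\mu_V$ of $\mu$ defined through wedges of circles. It reads $m=t(\mu_V)/2+k-1$ when a representative admitting no nontrivial destabilization is the $k$-th power of a primitive curve. Their result has wider scope, and we do not reprove it. Its proof rests on the Kuperberg-type uniqueness theorem of Ilyutko, Manturov and Nikonov [IMN], an extension of that theorem to wedges, and Cahn's formula for curves on a fixed surface [C2].

Nikonov [N] extracts other invariants of crossings from based matrices, using partitions of the index set.

### What is new

The new ingredient is the integer invariant $w$ of Section 3. It is computed from ordinary based matrices, and it replaces the whole classification of singular and signed singular matrices. No uniqueness or minimal-position theorem for curves is used.

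The only background needed is two elementary lemmas of Turaev, on which Cahn's paper also builds. We prove them in Section 2, and Section 3 completes the proof of Theorem 1. Sections 4 and 5 use $w$ to recover the other results in the introduction of [C1].

## 2. Two lemmas of Turaev

Both lemmas come from [T, §6]. The proof given for the first is the standard diamond argument.

**Lemma 2.** *All primitive matrices obtained from $T$ by deletions have the same size. This size, denoted $\rho(T)$, is therefore unchanged by a deletion.*

*Proof.* Induct on $|T|$. It suffices to show that $\rho(T-D)=\rho(T-D')$ for distinct deletable sets $D,D'$. A relation among rows survives the removal of columns. Up to symmetry there are three cases.

- If $D\cap D'=\emptyset$, both matrices reduce to $T-D-D'$.
- If $D=\{g\}$ and $D'=\{g,h\}$, then $\bar h=\bar s-\bar g\in\{0,\bar s\}$. So $T-D$ reduces to $T-D'$.
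- If $D=\{g,h\}$ and $D'=\{g,k\}$, then $h$ and $k$ have equal rows, hence equal columns. So $T-D$ and $T-D'$ differ only in labelling. ∎

**Lemma 3.** *Removing arrows from $\alpha$ by move 1 or 2 changes $T(\alpha)$ by the deletion of those arrows. Move 3 does not change $T(\alpha)$.*

*Proof.* When building the surface, draw all strands taking part in the move in a single disc. The move becomes an ordinary Reidemeister move in that disc. Cycles that agree outside a disc are homologous. Hence $[s]$ and the classes of all surviving arrows are unchanged.

For the arrow $e$ of move 1, one of the two loops lies in the disc, so $[e]\in\{0,[s]\}$. For a type 2 pair $e=(a,b)$, $f=(b',a')$, the loops $ab$ and $b'a'$ together run exactly once over the part of the curve outside the disc. So $[e]+[f]=[s]$. ∎

## 3. Proof of Theorem 1

Regard $T$ as a skew form on the free abelian group with basis $\{s\}\sqcup E$. For a vector $v$ in this group, let $T[v]$ be the Gram matrix of the basis together with $v$. It is a based matrix with one new element, which we call $x$, and it depends only on the combination of rows $\bar v$. The new column is a linear combination of the old ones. Therefore:

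$(*)$ *A linear relation holds among the rows of $T[v]$ if and only if it holds in $T$ after substituting $v$ for $x$.*

For $e\in E$ define
$$w(T,e,+)=\rho(T[e])-\rho(T),\qquad w(T,e,-)=\rho(T[s-e])-\rho(T).$$

**Lemma 4.**

*(a) If $D$ is deletable and $e\notin D$, then $w(T,e,\varepsilon)=w(T-D,e,\varepsilon)$.*

*(b) If $\{e,f\}$ is a deletable pair, then $w(T,e,\varepsilon)=w(T,f,-\varepsilon)$.*

*(c) If $\{e\}$ is deletable, then $w(T,e,\varepsilon)=0$.*

*Proof.* Let $v$ be $e$ or $s-e$, according to the sign $\varepsilon$.

(a) By $(*)$, $D$ is deletable in $T[v]$, and deleting it leaves $(T-D)[v]$. Apply Lemma 2.

(b) Since $\bar e=\bar s-\bar f$, both sides adjoin the same row.

(c) Here $\bar v\in\{0,\bar s\}$, so $\{x\}$ is deletable in $T[v]$. Deleting it leaves $T$. ∎

By Lemmas 3 and 4, the integer $w(\alpha_e^\varepsilon)=w(T(\alpha),e,\varepsilon)$ is a homotopy invariant of signed singular strings, and it vanishes on semi-trivial classes.

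**Lemma 5.** *Let $T$ be primitive and $e\in E$. Then $w(T,e,-)<0$. If $e$ is not self-complementary, then $w(T,e,+)=1$. If it is, then $w(T,e,+)=w(T,e,-)$.*

*Proof.* We have $\rho(T)=|T|$. In $T[s-e]$ the pair $\{e,x\}$ is deletable, so $\rho(T[s-e])\le |T|-1$.

If $2\bar e=\bar s$, then $T[e]=T[s-e]$. Otherwise $\{e,x\}$ is not deletable in $T[e]$. Nor is any other set, because replacing $x$ by $e$ would give a deletable set of $T$, by $(*)$. So $T[e]$ is primitive and $\rho(T[e])=|T|+1$. ∎

*Proof of Theorem 1.* Let $\alpha$ have $n$ arrows. By Lemmas 2 and 3, every string $\beta$ homotopic to $\alpha$ has at least $\rho(T(\beta))=\rho(T(\alpha))=n$ arrows. So $m(\alpha)=n$.

By Lemma 5, $w$ is nonzero on all $2n$ terms of $\mu(\alpha)$, so none is semi-trivial. Every $\alpha_f^-$ has $w<0$, while $\alpha_e^+$ has $w=1$ unless $e$ is self-complementary. Hence $[\alpha_e^+]$ can cancel only if $e$ is self-complementary.

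If there is no such $e$, then $t(\mu(\alpha))=2n$. Otherwise there is exactly one, at most one pair of terms cancels, and $t(\mu(\alpha))\in\{2n,2n-2\}$. ∎

## 4. Arbitrary strings

Cahn's bound for arbitrary strings contains a correction term $O$, which we recall. Call two triples $(T,e,\varepsilon)$ *equivalent* if they are related by relabellings, the replacements in Lemma 4(a),(b), and their inverses. By Lemma 3, homotopic signed singular strings have equivalent triples.

Call a triple *annihilating* if it is equivalent to $(P[0],x,+)$, and *core* if it is equivalent to $(P[s],x,+)$, for some primitive $P$ with $\bar s\neq0$. In the language of [C1], its standard primitive matrix of sign $+$ has an ordinary annihilating or core distinguished element.

Among the arrows $e$ for which $\alpha_e^+$ is not semi-trivial, let $A$ count those with $(T(\alpha),e,+)$ annihilating, and let $C$ count those with $(T(\alpha),e,+)$ core. Put $O=|C-A|$.

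**Theorem 6.** *Let $\alpha$ be any string. Reduce $T(\alpha)$ by deletions to a primitive matrix of size $\rho$ with $\delta\in\{0,1\}$ self-complementary elements. Then*
$$m(\alpha)\ \ge\ t(\mu(\alpha))/2\ \ge\ \rho-\delta+O .$$

This implies [C1, Theorem 1.3], which is stated with $O/2$ in place of $O$.

*Proof.* Let $\sigma=\operatorname{sgn}w\in\{-1,0,1\}$, and consider
$$\sum_{e\in E}\big(\sigma(T,e,+)-\sigma(T,e,-)\big).$$
By Lemma 4, a deletion does not change this sum: the surviving summands are unchanged, a deleted singleton contributes zero, and the two contributions of a deleted pair cancel. Lemma 5 evaluates the sum on a primitive matrix. Extending $\sigma$ linearly, we get
$$\sigma(\mu(\alpha))=2(\rho-\delta).$$
This already proves the bound without the term $O$.

Next, $(P[0],x,\varepsilon)$ is equivalent to $(P[s],x,-\varepsilon)$. Indeed, adjoin both $0$ and $s$ to $P$. The two new elements form a deletable pair, and each is deletable alone. Also, reversing every sign in an equivalence or a homotopy gives another one. So reversing the sign of $\alpha_e^\varepsilon$ exchanges "core" with "annihilating" and preserves semi-triviality.

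On classes that are not semi-trivial, let $\chi$ be the indicator of "core" minus the indicator of "annihilating". By the previous paragraph, $\chi(\mu(\alpha))=2(C-A)$. By Lemma 4, $\sigma=0$ wherever $\chi\ne0$. Thus $|\sigma\pm\chi|\le1$ on every basis element, and
$$t(\mu(\alpha))\ \ge\ (\sigma\pm\chi)(\mu(\alpha))=2(\rho-\delta)\pm2(C-A)$$
for both signs. ∎

## 5. Cahn's main example and Turaev's cobracket

Let $M$ be the string with Gauss word $1231425345$, each arrow pointing from the second occurrence of its letter to the first. This is Main Example 1.4 of [C1]. The proof there uses a computer search by Gibson, together with [IMN] and a theorem of Hass and Scott. Here is a direct proof.

**Proposition 7.** *$\rho(T(M))=4$, while $m(M)=t(\mu(M))/2=5$.*

We use one observation. For $e=(a,b)$, the *halves* of $\alpha_e^+$ are the strings formed by the arrows lying inside $ab$ and inside $ba$. The halves of $\alpha_e^-$ are the same, in the opposite order. They are the Gauss diagrams of the two loops at $e$. As in Lemma 3, a move or a switch alters each loop only inside a disc, hence by a homotopy. So the homotopy classes of the halves are invariants of $[\alpha_e^\varepsilon]$. In particular, if $\alpha_e^\varepsilon$ is semi-trivial, then one of its halves is homotopic to $\alpha$.

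*Proof.* In $T(M)$, row $3$ is zero. Deleting it leaves, in the order $s,1,2,4,5$,
$$P=\begin{pmatrix}0&-2&-1&1&2\\2&0&0&1&3\\1&0&0&0&1\\-1&-1&0&0&0\\-2&-3&-1&0&0\end{pmatrix}.$$
The first column excludes self-complementary elements and all deletable sets except $\{1,5\}$ and $\{2,4\}$. The second column excludes these two. So $\rho(T(M))=4$.

By Lemmas 4 and 5, $w(M_e^+)=1$ and $w(M_e^-)<0$ for $e\ne3$, while $w(M_3^\pm)=0$. It remains to show that the classes $[M_3^\pm]$ are not semi-trivial and are distinct.

Both halves at arrow $3$ have no arrows, so neither is homotopic to $M$, which has $\rho=4$. Hence $M_3^\pm$ is not semi-trivial.

Define $w_2$ like $w$, but adjoining $2e$ and $2(s-e)$. The proof of Lemma 4(a),(b) shows that $w_2$ is also a homotopy invariant. Since row $3$ is zero, $w_2(M_3^+)=0$. In $P[2s]$, the singleton $\{x\}$ is not deletable because $\bar s\ne0$, and the first column excludes every pair containing $x$. So $P[2s]$ is primitive and $w_2(M_3^-)=1$.

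Thus all ten terms survive, and $5\ge m(M)\ge t(\mu(M))/2=5$. ∎

Finally, Turaev's cobracket $\nu$ is obtained from $\mu$ by sending each class to the tensor product of its halves, with the trivial class set to zero. This map sends basis elements to basis elements or to zero, so $t(\nu(\alpha))\le t(\mu(\alpha))$. Every arrow of $M$ has a half with no arrows, so $\nu(M)=0$ and the inequality is strict for $M$. This proves [C1, Corollary 1.2].

## References

[C1] P. Cahn, *A generalization of Turaev's virtual string cobracket and self-intersections of virtual strings*, Commun. Contemp. Math. 19 (2017), 1650053. Numbering follows arXiv:1107.4718.

[C2] P. Cahn, *A generalization of the Turaev cobracket and the minimal self-intersection number of a curve on a surface*, New York J. Math. 19 (2013), 253–283.

[CFS] V. Chernov, D. Freund and R. Sadykov, *Minimizing intersection points of curves under virtual homotopy*, arXiv:1708.03064.

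[H] A. Henrich, *A sequence of degree one Vassiliev invariants for virtual knots*, J. Knot Theory Ramifications 19 (2010), 461–487.

[IMN] D. P. Ilyutko, V. O. Manturov and I. M. Nikonov, *Parity in knot theory and graph-links*, J. Math. Sci. 193 (2013), 809–965.

[N] I. Nikonov, *Parity on based matrices*, arXiv:2110.04915.

[T] V. Turaev, *Virtual strings*, Ann. Inst. Fourier (Grenoble) 54 (2004), 2455–2525.
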